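\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title[$p$-harmonic coordinates for continuous metrics]{$p$-harmonic coordinates for continuous metrics and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the moduli of continuity $\omega$ for which every $C^\omega$ Riemannian metric has $p$-harmonic coordinates. For coordinates of class $C^1$, the Dini condition is necessary and sufficient. For coordinates that are only homeomorphisms, the answer depends on $p$ and on the dimension $n$. They exist for all continuous metrics if $p=2$ or $n=2$. In every other case, and for every non-Dini modulus, a generic $C^\omega$ metric has none on any open set. As an application, we prove that a Dini continuous $W^{1,2}$ metric with vanishing Weyl tensor is locally conformally flat when $n\geq4$. The results extend those of Julin, Liimatainen and Salo for H\"older metrics.
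\end{abstract}

\maketitle

\section{Introduction}

Coordinates that solve an elliptic equation are a basic tool in the study of metrics of low regularity. Harmonic coordinates serve this purpose in Riemannian geometry \cite{DK}, and $n$-harmonic coordinates in conformal geometry \cite{LS1,LS2}. Liimatainen and Salo \cite{LS1} constructed $p$-harmonic coordinates for $C^s$ metrics with $s>1$. Julin, Liimatainen and Salo \cite{JLS} reached all $s>0$, and Braun \cite{Br} has recently given a Lorentzian version for H\"older metrics. Here we find exactly how much continuity is needed.

All our results are local, so we regard the metric $g$ as a field of positive definite matrices on an open subset of $\R^n$, $n\geq2$. Let $1<p<\infty$. A continuous function $u\in W^{1,p}_{\rm loc}$ is $p$-harmonic if it is a weak solution of
\[
\dv\A(g,\nabla u)=0,\qquad \A(G,\xi)=(\det G)^{1/2}|\xi|_G^{p-2}G^{-1}\xi,
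\]
where $|\xi|_G^2=G^{-1}\xi\cdot\xi$. By \emph{topological $p$-harmonic coordinates} we mean an injective map $U=(u^1,\dots,u^n)$ on an open set, with $p$-harmonic components. Such a map is a homeomorphism onto an open set. If it is a $C^1$ diffeomorphism, we speak of \emph{$C^1$ $p$-harmonic coordinates}.

A modulus is a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is a Dini modulus if $\int_0^1\omega(t)\,dt/t<\infty$. We write $g\in C^\omega$ if locally $|g(x)-g(y)|\leq C\omega(|x-y|)$. Our main result is the following.

\begin{thm}[Criterion for $p$-harmonic coordinates]\label{t:main}
Let $n\geq2$, let $1<p<\infty$, and let $\omega$ be a modulus.
\begin{enumerate}
\item[(a)] Every $C^\omega$ metric has $C^1$ $p$-harmonic coordinates near every point if and only if $\omega$ is a Dini modulus.
\item[(b)] Every $C^\omega$ metric has topological $p$-harmonic coordinates near every point if and only if $\omega$ is a Dini modulus, or $p=2$, or $n=2$.
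\end{enumerate}
\end{thm}

This is an immediate consequence of the next three theorems. Let $f_{x,r}$ be the mean of $f$ over the ball $B(x,r)$, and put
\[
\Omega_f(x,r)=\Big(\fint_{B(x,r)}|f-f_{x,r}|^2\Big)^{1/2}.
\]
We say that $f$ satisfies condition \eqref{D} near $x_0$ if, for some neighborhood $V$ of $x_0$,
\begin{equation}\label{D}\tag{D}
\lim_{\rho\to0}\ \sup_{x\in V}\int_0^\rho\Omega_f(x,r)\,\frac{dr}r=0.
\end{equation}
Dini continuity implies \eqref{D}, and \eqref{D} implies continuity.

\begin{thm}[$p$-harmonic coordinates]\label{t:exist}
Suppose that $g$ satisfies \eqref{D} near $x_0$, and let $1<p<\infty$. Then there are $C^1$ $p$-harmonic coordinates near $x_0$ in which $g_{jk}(x_0)=\delta_{jk}$. They can be chosen in $W^{2,2}$ if $g\in W^{1,2}$. For any $C^1$ $p$-harmonic coordinates near $x_0$, both the Jacobian matrix and the transformed metric satisfy \eqref{D}.
\end{thm}

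This half of the criterion is the expected one. Gradient continuity for equations of $p$-Laplace type is known for Dini coefficients \cite{KM} and under mean oscillation conditions, see \cite{LO}. For $p=2$ the Dini condition on the $L^1$ mean oscillation suffices \cite{DoK}, and harmonic charts under such a condition appear in \cite[Proposition 6.4]{LeF}. Our condition uses the $L^2$ oscillation, with the supremum outside the integral. Its advantage is that it yields a perturbation formula, on which the converse is based.

For the converse, let $E_\omega$ be the closure of the smooth, compactly supported, symmetric matrix fields on $\R^n$ in the norm
\[
\norm{h}_{L^\infty}+\sup_{x\neq y}\frac{|h(x)-h(y)|}{\omega(|x-y|)}+\norm{\nabla h}_{L^n}.
\]
The metrics $g=I+h$ with $h\in E_\omega$ and $\norm{h}_{L^\infty}<1/2$ form a Baire space $\cG_\omega$.

\begin{thm}[Nonexistence]\label{t:non}
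Let $\omega$ be a modulus that is not Dini, and let $1<p<\infty$. All metrics in a dense $G_\delta$ subset of $\cG_\omega$ have the following properties.
\begin{enumerate}
\item[(a)] Every Lipschitz $p$-harmonic function on a ball is constant.
\item[(b)] If $n\geq3$ and $p\neq2$, no map from a ball to $\R^n$ with $p$-harmonic components is injective.
\end{enumerate}
\end{thm}

In particular, the conformally invariant $n$-harmonic gauge may fail to exist when $n\geq3$, even topologically and even for continuous $W^{1,n}$ metrics. It does exist for $W^{1,q}$ metrics with $q>n$ \cite[Corollary 2.8]{JLS}.

For linear equations, examples in the direction of (a) go back to Hartman and Wintner \cite{HW}, see also \cite{JMV}. We know of no earlier result like (b). The closest is the example of Briane, Milton and Nesi \cite{BMN} of a three-dimensional composite of high contrast for which a harmonic map has a Jacobian of both signs. The mechanism here is different and is purely nonlinear, as the next theorem shows.

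\begin{thm}[The cases $p=2$ and $n=2$]\label{t:vmo}
Assume that $p=2$ or $n=2$. Let $g$ be measurable, with $g$ and $g^{-1}$ bounded, and suppose that $\Omega_g(x,r)\to0$ as $r\to0$, uniformly for $x$ near $x_0$. For every $\alpha<1$ there are topological $p$-harmonic coordinates $U$ near $x_0$ such that $U$ and $U^{-1}$ are $C^\alpha$.
\end{thm}

For $p=2$ the proof adapts the transformation theorem of Cheeger and Naber \cite{CN}, as used for the Reifenberg theorem in \cite{CJN}. In the plane, univalence was known for $p=2$ and measurable coefficients \cite{AN}, and for general $p$ and Lipschitz coefficients \cite{AS}.

We turn to conformal geometry. It is shown in \cite[Theorem 1.3]{JLS} that a $W^{1,n}\cap C^\alpha$ metric with vanishing Weyl tensor $W(g)$ is locally conformally flat. A global version for $W^{2,q}$ metrics, $q>n/2$, is in \cite{ACR}. We lower the Sobolev exponent from $n$ to $2$, the smallest value for which the quadratic terms of $W(g)$ are locally integrable, and we weaken H\"older continuity to \eqref{D}.

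\begin{thm}[Local conformal flatness]\label{t:weyl}
Let $n\geq4$, and let $g\in W^{1,2}$ satisfy \eqref{D} near $x_0$. If $W(g)=0$ in the sense of distributions, then $g_{jk}=c\,\delta_{jk}$ in some $C^1\cap W^{2,2}$ coordinates near $x_0$. The function $c$ is positive, lies in $W^{1,2}$ and satisfies \eqref{D}.
\end{thm}

We do not know whether continuity could replace \eqref{D} here. By Theorem \ref{t:non}, $n$-harmonic coordinates are not available for general continuous metrics.

Section \ref{s:exist} contains the proof of Theorem \ref{t:exist}, by a contraction argument in a Banach algebra.

Theorem \ref{t:non} is proved in Section \ref{s:non}. A small change of the metric on one dyadic annulus shifts the gradient of a solution at the center of the annulus. If $p\neq2$, several gradients can be shifted independently as long as no two are parallel. If $n\geq3$, this constraint does not prevent their determinant from changing sign. The divergence of the Dini sum allows as many shifts as are needed. The idea of following the gradient through the scales as a dynamical system is due, for linear equations, to Maz'ya and McOwen \cite{MM}.

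Section \ref{s:vmo} proves Theorem \ref{t:vmo}. In Section \ref{s:conf} we show that the case $s=1$, left open in the theorem of \cite{JLS} on conformal mappings, is a true exception. Section \ref{s:weyl} deals with the Weyl tensor, using a regularity result from Appendix \ref{s:app}.

\section{$p$-harmonic coordinates}\label{s:exist}

We write $B_r=B(0,r)$ and fix $\chi\in C_c^\infty(B_1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{1/2}$. Constant multiples of $p$-harmonic functions are $p$-harmonic. For $\Lambda^{-1}I\leq G\leq\Lambda I$ one has
\begin{equation}\label{mono}
(\A(G,\xi)-\A(G,\zeta))\cdot(\xi-\zeta)\geq c(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2.
\end{equation}
We begin by collecting known facts.

\begin{prop}\label{p:known}
Let $g$ be measurable with $\Lambda^{-1}I\leq g\leq\Lambda I$.
\begin{enumerate}
\item[(a)] The Dirichlet problem is solvable. Solutions obey the comparison principle, the Caccioppoli inequality, interior H\"older estimates, and
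\begin{equation}\label{osc}
\osc_{B(x,r)}u\leq Cr\fint_{B(x,2r)}|\nabla u|.
\end{equation}
\item[(b)] Let $g_\nu\to g$ a.e., with the same $\Lambda$, and let $u_\nu$ be $p$-harmonic for $g_\nu$ and locally uniformly bounded. Then a subsequence converges, locally uniformly and in $W^{1,p}_{\rm loc}$, to a $p$-harmonic function for $g$.
\item[(c)] If $g$ is H\"older continuous, there is $\beta>0$ such that solutions are $C^{1+\beta}$, with interior bounds in terms of their supremum.
\item[(d)] If $g$ is continuous, solutions lie in $W^{1,q}_{\rm loc}$ for all $q<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a) see \cite[Chapters 3 and 6]{HKM}; the estimate \eqref{osc} combines local boundedness with the Poincar\'e inequality. Part (c) is in \cite{Ma}, see also \cite[Proposition 2.4]{JLS}, and (d) is in \cite{KZ}. In (b), part (a) gives a limit $u$ that is locally uniform and weak in $W^{1,p}_{\rm loc}$. Test the equation for $u_\nu$ with $\varphi(u_\nu-u)$, where $\varphi\geq0$ is a cutoff function. Since $\A(g_\nu,\nabla u)\to\A(g,\nabla u)$ in $L^{p'}_{\rm loc}$, \eqref{mono} gives strong convergence.
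\end{proof}

Put $D_f(\rho)=\sup_{x\in\R^n}\int_0^\rho\Omega_f(x,r)\,dr/r$. Let $X$ be the Banach space of all $f\in L^2(\R^n)$ with $D_f(\rho)\to0$ as $\rho\to0$, normed by
\[
\norm f_X=\norm f_{L^2}+D_f(1).
\]
We use the same letter for vector and matrix valued functions. The next lemma is a variant of results of Spanne \cite{Sp} and Peetre \cite{Pe}.

\begin{lemma}\label{l:X}
\begin{enumerate}
\item[(a)] Functions in $X$ are continuous, and we have $\norm f_{L^\infty}\leq C\norm f_X$ and $\norm{f_1f_2}_X\leq C\norm{f_1}_X\norm{f_2}_X$.
\item[(b)] If $0<\gamma\leq1$, then $L^2\cap C^\gamma\subset X$ continuously. If $f$ is supported in $B_1$, then $\norm{f(\cdot/s)}_X\leq C\norm f_{C^1}$ for $0<s\leq1$.
\item[(c)] Let $f$ satisfy \eqref{D} near $0$, and let $c=f(x)$ or $c=f_{x,r}$. Then $\norm{\chi\,(f(x+r\,\cdot)-c)}_X\to0$ as $(x,r)\to0$.
\item[(d)] A Fourier multiplier $M$ whose symbol is homogeneous of degree $0$ and smooth away from the origin is bounded on $X$. Its norm is controlled by finitely many derivatives of the symbol on the unit sphere.
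\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $r/2\leq s\leq r$ we have
\begin{equation}\label{means}
|f_{x,s}-f_{x,r}|+\Omega_f(x,r)\leq C\int_r^{2r}\Omega_f(x,t)\,\frac{dt}t.
\end{equation}
So the means $f_{x,r}$ converge uniformly as $r\to0$, which gives the first two claims. The third follows from $\Omega_{f_1f_2}\leq\norm{f_1}_{L^\infty}\Omega_{f_2}+\norm{f_2}_{L^\infty}\Omega_{f_1}$.

(b) The first claim is clear. For the second, note that the mean oscillation of $f(\cdot/s)$ on a ball of radius $r$ is at most $C\min\{r/s,(s/r)^{n/2}\}\norm f_{C^1}$.

(c) For $t\leq1$, the mean oscillation of this function on $B(y,t)$ vanishes if $|y|>2$. Otherwise it is at most $C\Omega_f(x+ry,rt)+Ct\osc_{B(x,3r)}f$.

(d) Away from the origin the kernel $K$ of $M$ satisfies $|\nabla K(z)|\leq C|z|^{-n-1}$. Fix $B(x,r)$, and put $c=f_{x,2r}$ and $f_1=(f-c)1_{B(x,2r)}$. Plancherel's theorem gives $\Omega_{Mf_1}(x,r)\leq C\Omega_f(x,2r)$. Since $\nabla M$ annihilates constants,
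\[
\nabla M(f-f_1)(y)=\int_{|z-x|>2r}\nabla K(y-z)(f(z)-c)\,dz,\qquad y\in B(x,r).
\]
Splitting the integral into dyadic annuli and using \eqref{means}, we obtain
\[
\Omega_{Mf}(x,r)\leq Cr\int_r^\infty\Omega_f(x,t)\,\frac{dt}{t^2}.
\]
Also $\Omega_f(x,t)\leq Ct^{-n/2}\norm f_{L^2}$. For $\rho\leq1$, Fubini's theorem now gives
\[
D_{Mf}(\rho)\leq C\sup_x\int_0^\infty\min\{1,\rho/t\}\,\Omega_f(x,t)\,\frac{dt}t\leq CD_f(\sqrt\rho)+C\sqrt\rho\,\norm f_X.\qedhere
\]
\end{proof}

For $G$ positive definite and $\xi\neq0$, write
\[
Q=Q_{G,\xi}=D_\xi\A(G,\xi),\qquad J=J_{G,\xi}=D_G\A(G,\xi).
\]
Thus $J$ is a linear map from symmetric matrices to $\R^n$. The matrix $Q$ is symmetric and positive definite, with
\begin{equation}\label{Q}
Qk\cdot k=(\det G)^{1/2}|\xi|_G^{p-2}\Big(|k|_G^2+(p-2)\frac{(G^{-1}\xi\cdot k)^2}{|\xi|_G^2}\Big).
\end{equation}
Let $T=T_{G,\xi}$ be the multiplier with symbol $k\otimes k/(Qk\cdot k)$. Then $Tf$ is curl free and $\dv(QTf)=\dv f$.

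\begin{prop}\label{p:pert}
Let $\mathcal P$ be a compact set of such pairs $(G,\xi)$. There are $\eps_0,C>0$ such that the following holds whenever $(G,\xi)\in\mathcal P$, $h$ is a symmetric matrix field, $F$ is a vector field and $\norm h_X+\norm F_X\leq\eps_0$.
\begin{enumerate}
\item[(a)] If $w\in L^2\cap L^\infty$ is curl free and $\dv\A(G+h,\xi+w)=\dv F$ in $\R^n$, then
\[
\norm{w+TJh}_X\leq C(\norm h_X^2+\norm F_X).
\]
\item[(b)] There is a curl free $w\in X\oplus\R^n$ with $w(0)=0$ and $\dv\A(G+h,\xi+w)=0$. If $\nabla h\in L^2$, then $\nabla w\in L^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\A(G+h,\xi+w)=\A(G,\xi)+Qw+Jh+R(h,w)$. Since $\A$ is real analytic near $\mathcal P$, the remainder $R$ is a convergent power series beginning with quadratic terms. Hence, in the Banach algebra $X$ and for small arguments,
\begin{align*}
\norm{R(h,w)}&\leq C(\norm h+\norm w)^2,\\
\norm{R(h,w)-R(h,w')}&\leq C(\norm h+\norm w+\norm{w'})\norm{w-w'}.
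\end{align*}
By Lemma \ref{l:X}(d), the map $w\mapsto-T(Jh+R(h,w)-F)$ is a contraction of a ball of radius $C(\norm h_X+\norm F_X)$ in $X$. Its fixed point $w'$ solves the equation in (a) and satisfies the stated estimate.

If $w$ is any solution as in (a), the field $\A(G+h,\xi+w)-\A(G+h,\xi+w')$ is divergence free. It lies in $L^2$, because $w$ and $w'$ are bounded and $\xi\neq0$. It is therefore orthogonal to $w-w'$, and \eqref{mono} gives $w=w'$.

For (b) we repeat the contraction argument with $F=0$ in the algebra $X\oplus\R$, replacing $T$ by $T_0(f+c)=Tf-(Tf)(0)$. Let $\Delta_zf=f(\cdot+z)-f$. Then $\Delta_zw\in L^2$ and $\Delta_zw=-T\Delta_z(Jh+R(h,w))$, so that
\[
\norm{\Delta_zw}_{L^2}\leq C\norm{\Delta_zh}_{L^2}+C\eps_0\norm{\Delta_zw}_{L^2}.
\]
The last term can be absorbed, and the final claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Let $x_0=0$, $G=g(0)$ and $h(y)=\chi(y)(g(ry)-G)$. By Lemma \ref{l:X}(c), $\norm h_X$ is as small as we wish when $r$ is small. Apply Proposition \ref{p:pert}(b) to each row $\xi$ of $G^{1/2}$, take potentials of the fields $\xi+w$, and undo the scaling. This gives a $C^1$ map $U$ near $0$ with $p$-harmonic components and $DU(0)=G^{1/2}$. It lies in $W^{2,2}$ if $g\in W^{1,2}$. It is a local diffeomorphism, and the metric at $0$ in the new coordinates is $DU(0)^{-t}G\,DU(0)^{-1}=I$.

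Now let $u$ be any $C^1$ $p$-harmonic function with $\xi=\nabla u(0)\neq0$. Then $\dv(Q\nabla u)=\dv F$, where $F=Q\nabla u-\A(g,\nabla u)$. Given $\eps>0$, we have $\Omega_F\leq\eps\Omega_{\nabla u}+C\Omega_g$ on balls close to $0$. Compare $u$ in $B(x,r)$ with the solution of $\dv(Q\nabla v)=0$ having the same boundary values. This gives
\[
\Omega_{\nabla u}(x,\theta r)\leq C\theta\,\Omega_{\nabla u}(x,r)+C\theta^{-n/2}\Omega_F(x,r)\leq\tfrac12\Omega_{\nabla u}(x,r)+C\Omega_g(x,r),
\]
if first $\theta$ and then $\eps$ are chosen small. Integrate against $dr/r$ over $(\sigma,\rho)$, absorb, and let $\sigma\to0$. We obtain
\[
\int_0^\rho\Omega_{\nabla u}(x,r)\,\frac{dr}r\leq2\int_{\theta\rho}^\rho\Omega_{\nabla u}(x,r)\,\frac{dr}r+C\int_0^\rho\Omega_g(x,r)\,\frac{dr}r.
\]
As $\nabla u$ is continuous, it satisfies \eqref{D}. Condition \eqref{D} is preserved by smooth functions of the values and by $C^1$ changes of variables. So the transformed metric satisfies it as well.
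\end{proof}

\section{Nonexistence of $p$-harmonic coordinates}\label{s:non}

Let $\cC$ be the open set of $m\times n$ matrices whose rows are nonzero and pairwise nonparallel. Throughout this section we assume that
\begin{equation}\label{cases}
m=1,\qquad\text{or}\qquad n\geq3\ \text{ and }\ p\neq2.
\end{equation}
The complement of $\cC$ is then an algebraic set of codimension at least two. Thus $\cC$ is dense and connected.

Let $\mathcal H$ be the space of smooth symmetric matrix fields with compact support in the annulus $\{1/2<|y|<1\}$. Let $\Gamma$ be the standard fundamental solution of $\dv(Q_{G,\xi}\nabla\,\cdot\,)$. For $h\in\mathcal H$ put
\[
V_h(G,\xi)=-(TJh)(0)=-\int D^2\Gamma(y)\,Jh(y)\,dy.
\]
This vector depends smoothly on $(G,\xi)$. For $S\in\cC$ we define $V_h(G,S)\in\R^{m\times n}$ row by row. The first lemma says that the rows can be controlled independently.

\begin{lemma}\label{l:onto}
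For every $G$ and every $S\in\cC$, the linear map $h\mapsto V_h(G,S)$ sends $\mathcal H$ onto $\R^{m\times n}$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_m$ be the rows of $S$, with corresponding $Q_l,J_l,\Gamma_l$. Suppose that a matrix with rows $\zeta_1,\dots,\zeta_m$ is orthogonal to the range. Fix a constant symmetric matrix $H$ and put $b_l=J_lH$. Taking $h=\varphi H$ with $\varphi$ scalar, we see that the distribution $\sum_l\partial_{\zeta_l}\partial_{b_l}\Gamma_l$ vanishes in the annulus. It is homogeneous of degree $-n$, so it is a multiple of the Dirac mass at $0$. On the Fourier side this says that
\begin{equation}\label{rational}
\sum_{l=1}^m\frac{(\zeta_l\cdot k)(b_l\cdot k)}{q_l(k)}=\text{constant},\qquad q_l(k)=Q_lk\cdot k.
\end{equation}

The forms $q_l$ are positive definite, hence irreducible in $\R[k_1,\dots,k_n]$. No two of them are proportional. Indeed, suppose $q_i$ and $q_l$ were, with $i\neq l$, so that $n\geq3$ and $p\neq2$. At a vector $k\ne0$ that is $G^{-1}$-orthogonal to $\xi_i$ and $\xi_l$, the two expressions in brackets in \eqref{Q} agree. They then agree for all $k$, which forces $\xi_i$ and $\xi_l$ to be parallel.

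Clearing denominators in \eqref{rational}, we conclude by unique factorization that $q_l$ divides $(\zeta_l\cdot k)(b_l\cdot k)$. Hence $\zeta_l=0$ or $b_l=0$. Given $l$, take $e\neq0$ with $G^{-1}\xi_l\cdot e=0$, and let $H=\xi_l\otimes e+e\otimes\xi_l$. Then
\[
b_l=-(\det G)^{1/2}|\xi_l|_G^p\,G^{-1}e\neq0.
\]
Thus all the $\zeta_l$ vanish.
\end{proof}

Next we compute the effect of a perturbation that is spread over many small scales. It is essential that the constants do not depend on the background metric.

\begin{lemma}\label{l:shift}
Let $\mathcal P$ be as in Proposition \ref{p:pert}, and let $L>0$. There are $\tau_0,C>0$ with the following property. Let $g$ be smooth near $0$, let $h\in\mathcal H$ satisfy $\norm h_{C^1}\leq L$, and let $0<\tau\leq\tau_0$. Define
\[
g_\nu(x)=g(x)+\sum_{j\geq\nu}\eps_{\nu j}h(2^jx),\qquad\eps_{\nu j}\geq0,\quad\sum_{j\geq\nu}\eps_{\nu j}=\tau,
\]
where each sum is finite. Let $u_\nu$ and $u$ be $p$-harmonic for $g_\nu$ and $g$, with $u_\nu\to u$ uniformly in a neighborhood of $0$. If $(G,\xi)=(g(0),\nabla u(0))\in\mathcal P$, then
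\[
\limsup_{\nu\to\infty}|\nabla u_\nu(0)-\xi-\tau V_h(G,\xi)|\leq C\tau^2.
\]
\end{lemma}

\begin{proof}
We may assume $u(0)=0$. For small $r>0$ define
\[
v(y)=\chi(y)\big(r^{-1}u_\nu(ry)-\xi\cdot y\big),\qquad H(y)=\chi(y)\big(g_\nu(ry)-G\big).
\]
The field $\Phi=\A(G+H,\xi+\nabla v)-\A(G,\xi)$ is supported in $B_1$ and divergence free in $B_{1/2}$. We write $o(1)$ for quantities whose size has $\lim_{r\to0}\limsup_{\nu\to\infty}$ equal to zero.

Put $H_0(y)=\sum_j\eps_{\nu j}h(2^jry)$. For fixed $r$ and large $\nu$, this field is supported in $B_{1/8}$, and $H-H_0=\chi\,(g(r\,\cdot)-G)$. Lemma \ref{l:X} gives
\[
\norm{H_0}_X\leq C\tau,\qquad\norm{H-H_0}_X=o(1).
\]
Since $T$ commutes with dilations, $-(TJH_0)(0)=\tau V_h(G,\xi)$.

For large $\nu$ we have $g_\nu=g$ outside $B_{r/8}$. By Proposition \ref{p:known}(c), $u_\nu\to u$ in $C^{1+\gamma}$ on $\{r/4\leq|x|\leq r\}$, where $\gamma=\beta/2$. Moreover, $r^{-1}u(ry)\to\xi\cdot y$ in $C^{1+\gamma}(B_1)$ as $r\to0$. It follows that
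\[
\norm\Phi_{C^\gamma(\R^n\setminus B_{1/4})}=o(1).
\]
Let $\psi=\chi(2\,\cdot)$. Then $\dv\Phi=\dv F$ in $\R^n$, where
\[
F=(1-\psi)\Phi+\nabla\Delta^{-1}(\nabla\psi\cdot\Phi).
\]
The function $\nabla\psi\cdot\Phi$ has integral zero and supremum $o(1)$. So $F$ is $o(1)$ in $L^2\cap C^\gamma$, and hence in $X$. The metric $g_\nu$ is smooth, so $\nabla v$ is continuous with compact support. Proposition \ref{p:pert}(a) applies to $w=\nabla v$ and gives
\[
|\nabla v(0)-\tau V_h(G,\xi)|\leq C\tau^2+o(1).
\]
Since $\nabla v(0)=\nabla u_\nu(0)-\xi$, the lemma follows.
\end{proof}

We can now prove a statement that is stronger than Theorem \ref{t:non}.

\begin{thm}\label{t:range}
Assume \eqref{cases}, and suppose that $\omega$ is not Dini. All $g$ in a dense $G_\delta$ subset of $\cG_\omega$ have the following property. If a map $U$ from an open set to $\R^m$ has $p$-harmonic components, and $DU\in\cC$ on a set of positive measure, then the essential range of $DU$ is all of $\R^{m\times n}$.
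\end{thm}

\begin{proof}
Fix a ball $B\subset\R^n$, a nonempty compact set $K\subset\cC$, an open ball $\mathcal O\subset\R^{m\times n}$ and an integer $N\geq1$. Let $\cU(g)$ be the set of maps $U:B\to\R^m$ with $p$-harmonic components such that
\[
|U|\leq N,\qquad|\{x\in B:DU(x)\in K\}|\geq1/N,\qquad DU\notin\mathcal O\ \text{a.e.}
\]
These conditions are preserved when $U$ and $DU$ converge a.e. Proposition \ref{p:known}(b) therefore shows:
\begin{equation}\label{closed}
\begin{gathered}
\text{if $g_\nu\to g$ and $U_\nu\in\cU(g_\nu)$, then a subsequence of $U_\nu$}\\
\text{converges locally uniformly to an element of $\cU(g)$.}
\end{gathered}
\end{equation}
In particular $\mathcal F=\{g\in\cG_\omega:\cU(g)\neq\emptyset\}$ is closed. Every metric that lacks the stated property belongs to one of countably many sets $\mathcal F$. By Baire's theorem it suffices to show that $\mathcal F$ has no interior. Suppose that it contains a nonempty open set $\mathcal N$. Let $\mathcal N_0$ be the nonempty set of $g\in\mathcal N$ with $g-I\in C_c^\infty$.

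\emph{Step 1: a quantity that is bounded below.} Give the connected manifold $\cC$ a complete Riemannian metric, and fix $S_*\in\mathcal O\cap\cC$. Let $d(S)$ be the distance from $S$ to $S_*$, with $d=\infty$ outside $\cC$. If $g\in\mathcal N_0$, then $\cU(g)$ is a nonempty compact subset of $C^1_{\rm loc}(B)$, by \eqref{closed} and Proposition \ref{p:known}(c). Define
\[
t(g)=\sup_{U\in\cU(g)}\ \inf_{x\in B}d(DU(x)).
\]
Since $DU$ is continuous and avoids $\mathcal O$, we have $t_0\leq t(g)\leq t_1$, where
\[
t_0=\inf_{S\notin\mathcal O}d(S)>0,\qquad t_1=\max_Kd.
\]
We will find $\tau>0$ such that for every $g\in\mathcal N_0$ there is $g'\in\mathcal N_0$ with $t(g')\leq t(g)-\tau/2$. Repeating this contradicts the lower bound $t_0$. Below, the constants $C$ and the smallness required of $\tau$ do not depend on $g$.

\emph{Step 2: directions of descent.} The set $\mathcal K=\{t_0\leq d\leq t_1+1\}$ is compact. For $S\in\mathcal K$, let $Z(S)$ be the initial velocity of a minimizing unit speed geodesic from $S$ to $S_*$. At time $\tau$ this geodesic is at $S+\tau Z(S)+O(\tau^2)$, and $d$ is locally Lipschitz. So for each $C_1$ there is $C$ such that, for small $\tau$,
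\begin{equation}\label{descent}
|S'-S-\tau Z(S)|\leq C_1\tau^2\quad\Longrightarrow\quad d(S')\leq d(S)-\tau+C\tau^2.
\end{equation}
The map of Lemma \ref{l:onto} is already onto on a finite dimensional subspace of $\mathcal H$, and this persists for nearby $(G,S)$. By compactness there is $L$ such that, whenever $|G-I|\leq1/2$ and $S\in\mathcal K$, the equation $V_h(G,S)=Z(S)$ has a solution $h\in\mathcal H$ with $\norm h_{C^1}\leq L$. Let $\mathcal P$ consist of the pairs $(G,\xi)$ where $|G-I|\leq1/2$ and $\xi$ is a row of a matrix in a fixed compact neighborhood of $\mathcal K$ in $\cC$.

\emph{Step 3: the perturbation.} Let $g\in\mathcal N_0$. Each $U\in\cU(g)$ has a point $x$ with $d(DU(x))<t(g)+\tau^2$, and then $DU(x)\in\mathcal K$. As $\cU(g)$ is compact, there are finitely many pairs $(x_i,S_i)\in B\times\mathcal K$ with $d(S_i)<t(g)+\tau^2$ such that
\begin{equation}\label{cover}
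\text{every $U\in\cU(g)$ satisfies $|DU(x_i)-S_i|<2\tau^2$ for some $i$.}
\end{equation}
The derivatives $DU$ are locally equicontinuous. Starting from a cover with $\tau^2$ in place of $2\tau^2$, we may therefore move the points $x_i$ slightly so that they are distinct. Choose $h_i\in\mathcal H$ with $\norm{h_i}_{C^1}\leq L$ and $V_{h_i}(g(x_i),S_i)=Z(S_i)$.

Since $\omega$ is not Dini, $\sum_j\omega(2^{-j})=\infty$. Choose $N_\nu$ so that $\Sigma_\nu=\sum_{j=\nu}^{N_\nu}\omega(2^{-j})\geq\nu$, and put
\[
\eps_{\nu j}=\frac{\tau\,\omega(2^{-j})}{\Sigma_\nu},\qquad g_\nu(x)=g(x)+\sum_i\sum_{j=\nu}^{N_\nu}\eps_{\nu j}h_i(2^j(x-x_i)).
\]
For large $\nu$ the summands have disjoint supports. Concavity gives
\[
\omega(2^{-j})\min\{1,2^j|x-y|\}\leq\omega(|x-y|),
\]
so the $C^\omega$ norm of $g_\nu-g$ is $O(1/\nu)$. Also $\norm{\nabla(g_\nu-g)}_{L^n}^n=O(\sum_j\eps_{\nu j}^n)\to0$. Thus $g_\nu\to g$ in $\cG_\omega$, and $g_\nu\in\mathcal N_0$ for large $\nu$.

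\emph{Step 4: conclusion.} Choose $U_\nu\in\cU(g_\nu)$ with $\inf_Bd(DU_\nu)\geq t(g_\nu)-\tau^2$. By \eqref{closed}, a subsequence converges to some $U\in\cU(g)$. Take $i$ as in \eqref{cover}, and apply Lemma \ref{l:shift} at $x_i$ to each component. Since $V_{h_i}$ is Lipschitz in $\xi$ with a uniform constant, we get
\[
|DU_\nu(x_i)-S_i-\tau Z(S_i)|\leq C\tau^2
\]
for large $\nu$ in the subsequence. By \eqref{descent},
\[
t(g_\nu)\leq d(DU_\nu(x_i))+\tau^2\leq t(g)-\tau+C\tau^2.
\]
If $\tau$ was fixed small enough, $g'=g_\nu$ is the metric required in Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:non}]
Part (a) follows from the case $m=1$ of Theorem \ref{t:range}. For (b) take $m=n$, and suppose that $U$ is injective on a ball $B$. By Proposition \ref{p:known}(d), $U\in W^{1,q}_{\rm loc}$ with $q>n$. So $U$ is differentiable a.e.\ and the area formula holds. As $U(B)$ is open,
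\[
\int_B|\det DU|=|U(B)|>0.
\]
Invertible matrices belong to $\cC$, so Theorem \ref{t:range} shows that $\det DU$ takes both signs on sets of positive measure. At a point of differentiability where $\det DU\neq0$, the local degree of $U$ is the sign of $\det DU$. But a continuous injective map on a ball has constant local degree. This is a contradiction.
\end{proof}

\section{The cases $p=2$ and $n=2$}\label{s:vmo}

In this section $\Lambda^{-1}I\leq g\leq\Lambda I$, and constants may depend on $n,p,\Lambda$. We call $g$ \emph{$\delta$-small} if $\Omega_g\leq\delta$ for all balls contained in $B_1$. Let $f_E$ denote the mean of $f$ over $E$. A function $w$ is \emph{$\eta$-flat in $E$} if $(\nabla w)_E\neq0$ and
\[
\fint_E|\nabla w-(\nabla w)_E|\leq\eta\,|(\nabla w)_E|.
\]
The triangle inequality gives the following restriction property. If $w$ is $\eta$-flat in $E$, $E'\subset E$, $|E|\leq N|E'|$ and $N\eta\leq1/2$, then
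\begin{equation}\label{restrict}
|(\nabla w)_{E'}-(\nabla w)_E|\leq N\eta|(\nabla w)_E|,\quad\text{and $w$ is $4N\eta$-flat in $E'$.}
\end{equation}
We will show that flatness passes to all smaller scales, for every linear combination of the prospective coordinate functions.

\begin{lemma}\label{l:flat}
For every $\eta>0$ there is $\delta>0$ with the following property. If $g$ is $\delta$-small, and $u$ is $p$-harmonic and $\delta$-flat in $B_1$, then $u$ is $\eta$-flat in every ball contained in $B_{1/2}$.
\end{lemma}

\begin{proof}
We claim that there are $\theta,\eta_0>0$ such that, if $\eta\leq\eta_0$ and $\delta$ is small depending on $\eta$, then $\eta$-flatness of a solution in $B_1$ implies $\eta$-flatness in $B_\theta$. The claim can be rescaled and iterated on the balls $B(x,\theta^j/2)$ with $x\in B_{1/2}$. The lemma then follows from \eqref{restrict}, after decreasing $\eta$.

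If the claim fails for some $\eta$, take counterexamples $g_\nu,u_\nu$ with $\delta\to0$. Normalize them by $|(\nabla u_\nu)_{B_1}|=1$ and $u_\nu(0)=0$. By \eqref{osc} and Proposition \ref{p:known}(b), along a subsequence $g_\nu$ tends a.e.\ to a constant $G$, and $u_\nu\to u$ in $W^{1,p}_{\rm loc}$. The limit is $p$-harmonic for $G$, and $\fint_{B_1}|\nabla u-\xi|\leq\eta$ for a unit vector $\xi$.

Proposition \ref{p:known}(c) bounds $\nabla u$ in $C^\beta(B_{1/2})$. If $\eta_0$ is small, it follows that $|\nabla u-\xi|\leq1/2$ in $B_{1/2}$. Then $v=u-\xi\cdot x$ solves $\dv(a\nabla v)=0$, where $a=\int_0^1Q_{G,\xi+t\nabla v}\,dt$ is uniformly elliptic and bounded in $C^\beta$. Schauder estimates give $\norm{\nabla v}_{C^\beta(B_{1/4})}\leq C\eta$. So $u$ is $C\theta^\beta\eta$-flat in $B_\theta$. If $C\theta^\beta\leq1/2$, then $u_\nu$ is $\eta$-flat in $B_\theta$ for large $\nu$, a contradiction.
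\end{proof}

For $p=2$ this is all we need. In the plane we must also treat differences of solutions, which satisfy a degenerate linear equation. Its weight is controlled by the John--Nirenberg stopping time argument.

\begin{lemma}\label{l:JN}
Let $q<\infty$, and let $\eta$ be small depending on $n$ and $q$. Suppose that $u$ is $\eta$-flat in every ball contained in the ball circumscribed about a cube $K$. Then $\fint_K(|\nabla u|/|(\nabla u)_K|)^{\pm q}\leq C$.
\end{lemma}

\begin{proof}
By \eqref{restrict}, $u$ is $C\eta$-flat in every dyadic subcube of $K$. Write $\xi_K=(\nabla u)_K$, and select the maximal dyadic subcubes $K'$ with $|\xi_{K'}-\xi_K|>|\xi_K|/2$. Their total measure is at most $C\eta|K|$. Outside them, $|\nabla u|/|\xi_K|\in[1/2,3/2]$ a.e. Applying \eqref{restrict} to the parent of $K'$ gives $|\xi_{K'}|/|\xi_K|\in[1/4,4]$.

Repeat the selection inside each $K'$. After $j$ steps we find that $|\nabla u|/|\xi_K|\in[4^{-j},4^j]$ outside a set of measure $(C\eta)^j|K|$. This proves the lemma if $4^qC\eta\leq1/2$.
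\end{proof}

Let $n=2$, and let $w$ be a difference of two $p$-harmonic functions. By the comparison principle, the oscillation of $w$ on a disc equals its oscillation on the boundary circle. For almost every radius, the latter is at most the integral of $|\nabla w|$ over the circle. Hence
\begin{equation}\label{osc2}
\osc_{B(x,r)}w\leq\frac1{R-r}\int_{B(x,R)}|\nabla w|,\qquad r<R.
\end{equation}
In particular $w$ satisfies \eqref{osc}.

\begin{lemma}\label{l:diff}
Let $n=2$. For every $\eta>0$ there is $\delta>0$ with the following property. If $g$ is $\delta$-small, $u$ and $\tilde u$ are $p$-harmonic, and $u$, $\tilde u$ and $u-\tilde u$ are $\delta$-flat in $B_1$, then $u-\tilde u$ is $\eta$-flat in every ball contained in $B_{1/4}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:flat} and the iteration used there, it suffices to find $\theta,\eta_0$ for which the following holds when $\eta\leq\eta_0$ and $\delta$ is small depending on $\eta$. If $u$ and $\tilde u$ are $\delta$-flat in all balls contained in $B_1$, and $u-\tilde u$ is $\eta$-flat in $B_1$, then $u-\tilde u$ is $\eta$-flat in $B_\theta$.

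Take counterexamples $g_\nu,u_\nu,\tilde u_\nu$ with $\delta\to0$. Multiply both functions by a common factor so that $|(\nabla u_\nu)_{B_1}|+|(\nabla\tilde u_\nu)_{B_1}|=1$. Along a subsequence, $g_\nu$, $\nabla u_\nu$ and $\nabla\tilde u_\nu$ tend a.e.\ to constants, and the last two limits are not both zero. Normalize $v_\nu=c_\nu(u_\nu-\tilde u_\nu)+c_\nu'$ by $v_\nu(0)=0$ and $|(\nabla v_\nu)_{B_1}|=1$. Then
\[
\dv(a_\nu\nabla v_\nu)=0,\qquad a_\nu=\int_0^1Q_{g_\nu,\,t\nabla u_\nu+(1-t)\nabla\tilde u_\nu}\,dt.
\]
The eigenvalues of $a_\nu$ are comparable to $\mu_\nu=(|\nabla u_\nu|+|\nabla\tilde u_\nu|)^{p-2}$. By Lemma \ref{l:JN}, for each $q<\infty$ the functions $\mu_\nu^{\pm1}$ are bounded in $L^q_{\rm loc}$ for large $\nu$. Hence $a_\nu$ converges, a.e.\ and in every $L^q_{\rm loc}$, to a constant matrix $a$. The ellipticity constants of $a$ depend only on $p$ and $\Lambda$.

By \eqref{osc2}, the $v_\nu$ are locally uniformly bounded. For a cutoff function $\varphi$, testing with $\varphi^2v_\nu$ gives
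\[
\int\varphi^2\mu_\nu|\nabla v_\nu|^2\leq C\int\mu_\nu|\nabla\varphi|^2v_\nu^2\leq C_\varphi.
\]
By H\"older's inequality, $\nabla v_\nu$ and $a_\nu\nabla v_\nu$ are bounded in $L^{3/2}_{\rm loc}$. So a subsequence of $v_\nu$ converges, weakly in $W^{1,3/2}_{\rm loc}$ and strongly in every $L^q_{\rm loc}$, to a smooth solution of $\dv(a\nabla v)=0$. Put $z_\nu=v_\nu-v$. Testing with $\varphi^2z_\nu$ gives
\[
\int\varphi^2a_\nu\nabla z_\nu\cdot\nabla z_\nu=-2\int\varphi z_\nu\,a_\nu\nabla v_\nu\cdot\nabla\varphi-\int\varphi^2a_\nu\nabla v\cdot\nabla z_\nu\to0.
\]
Thus $\nabla v_\nu\to\nabla v$ in $L^1_{\rm loc}$. We have $\fint_{B_1}|\nabla v-\zeta|\leq\eta$ for a unit vector $\zeta$. If $\eta_0$ is small, interior estimates show that $v$ is $C\theta\eta$-flat in $B_\theta$. This gives a contradiction if $C\theta\leq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vmo}]
Fix a small $\eta>0$. After translating and scaling we may assume that $x_0=0$ and that $g$ is $\delta$-small, with $\delta$ as small as we wish. Let $u^j$ be $p$-harmonic in $B_1$ with boundary values $x^j$, and let $U=(u^1,\dots,u^n)$. With $G=g_{B_1}$ we have
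\[
\int_{B_1}(\A(g,\nabla u^j)-\A(g,e_j))\cdot(\nabla u^j-e_j)=\int_{B_1}(\A(G,e_j)-\A(g,e_j))\cdot(\nabla u^j-e_j).
\]
By \eqref{mono}, $\norm{DU-I}_{L^p(B_1)}\to0$ as $\delta\to0$. So the functions $e\cdot U$, $e\neq0$, are all as flat in $B_1$ as we wish. If $p=2$, each of them is a solution. If $n=2$, each is a solution or the difference of the two flat solutions $e_1u^1$ and $-e_2u^2$. Lemmas \ref{l:flat} and \ref{l:diff} show that every $e\cdot U$ is $\eta$-flat in every ball $B\subset B_{1/4}$. It also satisfies \eqref{osc}.

Let $L_B=(DU)_B$. Since $(\nabla(e\cdot U))_B\neq0$ for all $e\neq0$, the matrix $L_B$ is invertible. Taking for $e$ the rows of $L_B^{-1}$, we get
\begin{equation}\label{matrix}
\fint_B|L_B^{-1}DU-I|\leq C\eta.
\end{equation}
It follows that $|L_B^{-1}L_{B'}-I|\leq C\eta$ if $B'\subset B$ has at least half the radius of $B$. By iteration,
\begin{equation}\label{growth}
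|L_{B(x,r)}|+|L_{B(x,r)}^{-1}|\leq Cr^{-C\eta},\qquad x\in B_{1/100},\quad r\leq1/8.
\end{equation}

Let $x,y\in B_{1/100}$ be distinct. Put $r=|x-y|$, $B=B(x,4r)$, $Y=L_B^{-1}U$ and $s=\eta^{1/(n+1)}r$. By \eqref{osc} and \eqref{matrix},
\[
|Y(x)-Y_{x,s}|+|Y(y)-Y_{y,s}|\leq Cs\big(1+\eta(r/s)^n\big).
\]
Moving the ball along the segment from $x$ to $y$ and using \eqref{matrix} again,
\[
|Y_{y,s}-Y_{x,s}-(y-x)|\leq Cr\eta(r/s)^n.
\]
Both bounds are $O(\eta^{1/(n+1)}r)$. So $r/2\leq|Y(x)-Y(y)|\leq2r$ when $\eta$ is small. Together with \eqref{growth}, this gives
\[
C^{-1}|x-y|^{1+C\eta}\leq|U(x)-U(y)|\leq C|x-y|^{1-C\eta}.
\]
It remains to choose $\eta$ small in terms of $\alpha$.
\end{proof}

\section{Regularity of conformal mappings}\label{s:conf}

A conformal diffeomorphism between $C^s$ metrics is $C^{s+1}$ when $s>0$ and $s\neq1$, see \cite[Theorem 3.1]{JLS} and the earlier works \cite{Re,Sh}. Isometries gain a full derivative also when $s=1$ \cite{CH}. The following example shows that conformal maps do not.

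\begin{prop}
For every $n\geq2$ there are a $C^1$ metric $g$ near $0\in\R^n$ and a $C^1$ conformal diffeomorphism $\phi$ from $g$ to the Euclidean metric such that $D\phi$ is not Lipschitz near $0$.
\end{prop}

\begin{proof}
The field $K(x)=2x_1x-|x|^2e_1$ satisfies $DK+DK^t=4x_1I$. Put $\lambda(x)=\log\log(1/|x|)$ and $\phi=x+\lambda K$. Then $\phi$ is a $C^1$ diffeomorphism near $0$. Its first component along the $x_1$ axis is $x_1+\lambda x_1^2$, so $D\phi$ is not Lipschitz. We have $D\phi^tD\phi=cI+E$, where $c=1+4\lambda x_1$ and
\[
E=K\otimes\nabla\lambda+\nabla\lambda\otimes K+D(\lambda K)^tD(\lambda K).
\]
Since $|x||\nabla\lambda|+|x|^2|D^2\lambda|\to0$ as $x\to0$, we get $E=o(|x|)$ and $\nabla E=o(1)$. Also $\nabla c=O(\lambda)$. Hence $g=I+E/c$ is $C^1$, and $D\phi^tD\phi=cg$.
\end{proof}

\section{Weyl tensor}\label{s:weyl}

In coordinates the Weyl tensor has the form
\begin{equation}\label{W}
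W(g)=\partial_l(a^{lm}(g)\partial_mg)-b(g)(\nabla g,\nabla g),
\end{equation}
with summation over $l$ and $m$. Here $a^{lm}$ and the quadratic form $b$ depend smoothly on $g$, see \cite[Lemma 4.1]{JLS}. For $g\in W^{1,2}\cap C^0$, this expression can be paired with compactly supported test fields in $W^{1,2}\cap C^0$. The pairing is continuous in both arguments.

We may therefore pass to the limit in the classical transformation laws, after mollifying the metric, the conformal factor and the change of coordinates. This shows that the equation $W(g)=0$ is preserved by positive conformal factors in $W^{1,2}\cap C^0$ and by $C^1\cap W^{2,2}$ diffeomorphisms.

The ellipticity of the Weyl tensor in the $n$-harmonic gauge was found in \cite{LS2}. We need it at one point only, where a short computation is enough.

\begin{lemma}\label{l:symbol}
Let $n\geq4$, let $k$ be a unit vector, and let $H$ be a trace free symmetric matrix. Suppose that $a^{lm}(I)k_lk_mH=0$ and that
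\begin{equation}\label{gsymbol}
(Hk)_i+\tfrac{n-2}2H_{ii}k_i=0\qquad\text{for each $i$ (no summation).}
\end{equation}
Then $H=0$.
\end{lemma}

\begin{proof}
Write $H=k\otimes Y+Y\otimes k+\lambda I+H_0$, where $H_0k=0$ and $\tr H_0=0$. The symbol of the linearized Weyl tensor annihilates the first three terms, by diffeomorphism and conformal invariance.

Consider the perturbation $I+f(k\cdot x)H_0$ of the Euclidean metric. To first order, both $R(\cdot,k,k,\cdot)$ and the Ricci tensor equal $-\frac12f''H_0$, and the scalar curvature vanishes. So $W(\cdot,k,k,\cdot)=-\frac{n-3}{2(n-2)}f''H_0$ to first order, and the hypothesis gives $H_0=0$.

Now $\tr H=0$ means $\lambda=-\frac2n\,k\cdot Y$. Substituting in \eqref{gsymbol}, we obtain $(1+(n-2)k_i^2)Y_i=0$ for each $i$. Thus $Y=0$ and $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weyl}]
Pass to the $C^1\cap W^{2,2}$ coordinates given by Theorem \ref{t:exist} with $p=n$, centered at $x_0$. Put $\hat g=(\det g)^{-1/n}g$. Then $\hat g\in W^{1,2}$ satisfies \eqref{D}, $\hat g(0)=I$, and
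\[
W(\hat g)=0,\qquad\sum_j\partial_j\big((\hat g^{ii})^{\frac{n-2}2}\hat g^{ji}\big)=0\ \text{ for each }i,\qquad\log\det\hat g=0.
\]
The middle equations say that the coordinate functions are $n$-harmonic.

Take the gradient of the middle equations and the Laplacian of the last one. All the equations then have the form \eqref{W}. Their joint principal symbol at $\hat g=I$ is injective by Lemma \ref{l:symbol}, and Proposition \ref{p:reg} shows that $\hat g$ is smooth near $0$. By the classical Weyl--Schouten theorem \cite[Chapter 4]{Au}, a further smooth change of coordinates makes $\hat g$ a smooth multiple of the Euclidean metric. Since $g=(\det g)^{1/n}\hat g$, the theorem follows.
\end{proof}

\appendix

\section{Regularity for overdetermined systems with quadratic growth}\label{s:app}

For square systems that are strongly elliptic, one proves regularity of continuous $W^{1,2}$ solutions by using the solution itself as a test function. For an overdetermined system the test function has to be a singular integral of the solution. Condition \eqref{D} keeps it bounded.

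\begin{prop}\label{p:reg}
Let $v\in W^{1,2}$ be vector valued and satisfy \eqref{D} near $0$. Suppose that
\[
\partial_l(a^{lm}(v)\partial_mv)=b(v)(\nabla v,\nabla v),
\]
where the matrices $a^{lm}$ and the quadratic form $b$ depend smoothly on $v$. If $\sigma(k)=a^{lm}(v(0))k_lk_m$ is injective for all $k\neq0$, then $v$ is smooth near $0$.
\end{prop}

\begin{proof}
Let $P=a^{lm}(v(0))\partial_l\partial_m$ and $E(x,r)=r^2\fint_{B(x,r)}|\nabla v|^2$. We first show that there is $C$ such that, for every $\eps>0$ and all sufficiently small $|x|$ and $r$,
\begin{equation}\label{cacc}
E(x,r/2)\leq C\eps E(x,r)+C\Omega_v(x,r)^2.
\end{equation}
Put $w(y)=v(x+ry)-v_{x,r}$ and $z=\chi w$. By Lemma \ref{l:X}(c) we may assume that $\norm z_X\leq\eps\leq1$, and also that $|a^{lm}(v)-a^{lm}(v(0))|\leq\eps$ on $B(x,r)$. Let $\Phi=Mz$, where $M$ has the symbol $|k|^2\sigma(\sigma^t\sigma)^{-1}$. Plancherel's theorem and Lemma \ref{l:X} give
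\[
-\langle Pz,\Phi\rangle=\norm{\nabla z}_2^2,\quad\norm\Phi_\infty\leq C\eps,\quad\norm\Phi_2\leq C\norm w_2,\quad\norm{\nabla\Phi}_2\leq C\norm{\nabla z}_2.
\]
Here and below, norms of $w$ are taken over $B_1$.

Write $Pz=\chi Pw+[P,\chi]w$. In the first term, use the equation with the test function $\chi\Phi$. In the commutator, move the derivative from $w$ to $\Phi$. This gives
\[
\norm{\nabla z}_2^2\leq C\big(\eps\norm{\nabla w}_2+\norm w_2\big)\big(\norm{\nabla z}_2+\norm w_2\big)+C\eps\norm{\nabla w}_2^2,
\]
and \eqref{cacc} follows by Young's inequality. Iterating \eqref{cacc} with $C\eps=1/2$, we see that $E(x,r)\to0$ as $r\to0$, uniformly for $x$ near $0$.

Next we claim that, for a suitable $\theta\in(0,1/4)$,
\begin{equation}\label{decay}
E(x,\theta r)\leq\theta^{3/2}E(x,r)\qquad\text{for all small $|x|$ and $r$.}
\end{equation}
Suppose that this fails along a sequence $(x_\nu,r_\nu)\to0$. Then $\lambda_\nu^2=E(x_\nu,r_\nu)$ is positive and tends to $0$. The functions $w_\nu(y)=\lambda_\nu^{-1}(v(x_\nu+r_\nu y)-v_{x_\nu,r_\nu})$ are bounded in $W^{1,2}(B_1)$. A subsequence converges to some $w$, weakly in $W^{1,2}$ and strongly in $L^2$.

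The right hand side of the equation for $w_\nu$ is $O(\lambda_\nu)$ in $L^1$, so $Pw=0$. Hence $P^*Pw=0$, and ellipticity gives $|\nabla w|\leq C$ in $B_{1/2}$. Applying \eqref{cacc} on $B(x_\nu,2\theta r_\nu)$ with arbitrarily small $\eps$, we get
\[
\limsup_{\nu\to\infty}\lambda_\nu^{-2}E(x_\nu,\theta r_\nu)\leq C\Omega_w(0,2\theta)^2\leq C\theta^2.
\]
This is a contradiction if $C\theta^2<\theta^{3/2}$, and \eqref{decay} is proved.

Iterating \eqref{decay} gives $\int_{B(x,r)}|\nabla v|^2\leq Cr^{n-1/2}$ near $0$. By Morrey's lemma, $v\in C^{3/4}$. The function $f=b(v)(\nabla v,\nabla v)$ obeys the same bound on balls. After a cutoff, its $j$th Littlewood--Paley piece is therefore $O(2^{j/2})$ in $L^\infty$. That is, $f$ lies locally in the Zygmund space $C_*^{-1/2}$.

We finish with the Schauder theorem \cite[Proposition A.1(c),(d)]{JLS}. It states that a $W^{1,2}$ solution of a system $\partial_l(A^{lm}\partial_mv)=f$ with injective symbol is locally $C^{j+1+\alpha}$, provided that $A^{lm}\in C^{j+\alpha}$ and $f\in C_*^{j-1+\alpha}$ for an integer $j\geq0$ and $0<\alpha<1$. Applying it with $\alpha=1/2$ and $j=0,1,2,\dots$ in turn shows that $v$ is smooth.
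\end{proof}

\begin{thebibliography}{BMN04}

\bibitem[AN01]{AN} G. Alessandrini, V. Nesi, \emph{Univalent $\sigma$-harmonic mappings}, Arch. Ration. Mech. Anal. 158 (2001), 155--171.

\bibitem[AS01]{AS} G. Alessandrini, M. Sigalotti, \emph{Geometric properties of solutions to the anisotropic $p$-Laplace equation in dimension two}, Ann. Acad. Sci. Fenn. Math. 26 (2001), 249--266.

\bibitem[Au98]{Au} T. Aubin, \emph{Some nonlinear problems in Riemannian geometry}, Springer, 1998.

\bibitem[ACR26]{ACR} R. Avalos, A. Cogo, A. Royo Abrego, \emph{Bach-flat metrics and global regularity of conformal structures}, arXiv:2610.35257.

\bibitem[Br26]{Br} M. Braun, \emph{$p$-Harmonic gauge and the regularity of spacetime isometries}, arXiv:2611.29643.

\bibitem[BMN04]{BMN} M. Briane, G. W. Milton, V. Nesi, \emph{Change of sign of the corrector's determinant for homogenization in three-dimensional conductivity}, Arch. Ration. Mech. Anal. 173 (2004), 133--150.

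\bibitem[CH70]{CH} E. Calabi, P. Hartman, \emph{On the smoothness of isometries}, Duke Math. J. 37 (1970), 741--750.

\bibitem[CJN21]{CJN} J. Cheeger, W. Jiang, A. Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. 193 (2021), 407--538.

\bibitem[CN15]{CN} J. Cheeger, A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015), 1093--1165.

\bibitem[DK81]{DK} D. DeTurck, J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.

\bibitem[DK17]{DoK} H. Dong, S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations 42 (2017), 417--435.

\bibitem[HW53]{HW} P. Hartman, A. Wintner, \emph{On the existence of Riemannian manifolds which cannot carry non-constant analytic or harmonic functions in the small}, Amer. J. Math. 75 (1953), 260--276.

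\bibitem[HKM93]{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem[JMV09]{JMV} T. Jin, V. Maz'ya, J. Van Schaftingen, \emph{Pathological solutions to elliptic problems in divergence form with continuous coefficients}, C. R. Math. Acad. Sci. Paris 347 (2009), 773--778.

\bibitem[JLS17]{JLS} V. Julin, T. Liimatainen, M. Salo, \emph{$p$-harmonic coordinates for H\"older metrics and applications}, Comm. Anal. Geom. 25 (2017), 395--430. Numbering refers to arXiv:1507.03874.

\bibitem[KZ99]{KZ} J. Kinnunen, S. Zhou, \emph{A local estimate for nonlinear equations with discontinuous coefficients}, Comm. Partial Differential Equations 24 (1999), 2043--2068.

\bibitem[KM14]{KM} T. Kuusi, G. Mingione, \emph{A nonlinear Stein theorem}, Calc. Var. Partial Differential Equations 51 (2014), 45--86.

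\bibitem[LO26]{LO} S. Lee, J. Ok, \emph{Gradient continuity for $p$-Laplacian obstacle problems under mean oscillation conditions}, arXiv:2607.07018.

\bibitem[Le26]{LeF} P. G. LeFloch, \emph{The positive mass theorem under integral decay and weak regularity}, arXiv:2611.41867.

\bibitem[LS14]{LS1} T. Liimatainen, M. Salo, \emph{$n$-harmonic coordinates and the regularity of conformal mappings}, Math. Res. Lett. 21 (2014), 341--361.

\bibitem[LS16]{LS2} T. Liimatainen, M. Salo, \emph{Local gauge conditions for ellipticity in conformal geometry}, Int. Math. Res. Not. (2016), 4058--4077.

\bibitem[Ma88]{Ma} J. Manfredi, \emph{Regularity for minima of functionals with $p$-growth}, J. Differential Equations 76 (1988), 203--212.

\bibitem[MM11]{MM} V. Maz'ya, R. McOwen, \emph{Differentiability of solutions to second-order elliptic equations via dynamical systems}, J. Differential Equations 250 (2011), 1137--1168.

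\bibitem[Pe66]{Pe} J. Peetre, \emph{On convolution operators leaving $L^{p,\lambda}$ spaces invariant}, Ann. Mat. Pura Appl. 72 (1966), 295--304.

\bibitem[Re78]{Re} Yu. G. Reshetnyak, \emph{Differential properties of quasiconformal mappings and conformal mappings of Riemannian spaces}, Siberian Math. J. 19 (1978), 822--834.

\bibitem[Sh82]{Sh} S. Z. Shefel', \emph{Smoothness of a conformal mapping of Riemannian spaces}, Siberian Math. J. 23 (1982), 119--124.

\bibitem[Sp65]{Sp} S. Spanne, \emph{Some function spaces defined using the mean oscillation over cubes}, Ann. Scuola Norm. Sup. Pisa 19 (1965), 593--608.

\end{thebibliography}

\end{document}
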